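\documentclass[10pt]{amsart}

\usepackage[margin=4cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\id}{id}

\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\newtheorem{definition}[pr]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Elementary decomposition of de Rham complex]{Elementary decomposition of de Rham complex for quasi-F-split varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Petrov's theorem that the de Rham complex of a smooth quasi-F-split variety is decomposable, whatever its dimension. After extending scalars to the Witt vectors modulo $p$, we exhibit the summands as explicit subcomplexes: the $i$-th one is the truncation in degrees $\leq i$ of the $pi$-th power of the augmentation ideal. The proof uses only \'etale coordinates, the Cartier isomorphism and the identity $V(x)V(y)=pV(xy)$.
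\end{abstract}

\maketitle

\section{Introduction}

Over a perfect field $k$ of characteristic $p>0$, a smooth projective variety can violate both Hodge-to-de Rham degeneration and Kodaira-Akizuki-Nakano vanishing. By the work of Deligne and Illusie \cite{deligne-illusie}, neither pathology occurs if the de Rham complex is the sum of its shifted cohomology sheaves in the derived category, and this is so for varieties of dimension at most $p$ that lift to $W_2(k)$. The bound on the dimension cannot simply be dropped \cite{petrov-nondec}. Petrov found that it can be dropped if liftability is strengthened to quasi-$F$-splitting. The purpose of this note is to give an elementary proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{petrov}; Corollaries \ref{qfsplit: decomposable} and \ref{qfsplit: consequences} below}]\label{intro: main}
Let $X$ be a smooth quasi-$F$-split variety over $k$. Then there is an isomorphism
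\begin{equation}
F_{X/k*}\Omega^{\bullet}_{X/k}\simeq\bigoplus_{i\geq 0}\Omega^i_{X^{(1)}/k}[-i]
\end{equation}
in the derived category of $\cO_{X^{(1)}}$-modules.

If $X$ is also proper, then its Hodge-to-de Rham spectral sequence degenerates at $E_1$, and $H^i(X,\Omega^j_{X/k}\otimes L)=0$ whenever $L$ is an ample line bundle and $i+j>\dim X$.
\end{thm}

Here $X$ is quasi-$F$-split, in the sense of Yobuko \cite{yobuko}, if for some $n$ the ring homomorphism $\cO_X\to W_n(\cO_X)/p$, $f\mapsto [f]^p$, makes $\cO_X$ a direct summand of the target as an $\cO_X$-module. For $n=1$ this is the $F$-splitting of Mehta and Ramanathan \cite{mehta-ramanathan}.

Like Petrov, we first decompose the de Rham complex of an arbitrary smooth variety after extending scalars to $W_n(\cO_X)/p$. All we need to know about this sheaf of $\bF_p$-algebras is that it is a square-zero extension of $\cO_X$. Any such extension is an $\cO_{X^{(1)}}$-algebra through its Frobenius endomorphism, see (\ref{prelim: s}), and the decomposition is given by a formula:

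\begin{thm}\label{intro: decomposition}
Let $X$ be a smooth variety over $k$, and let $r:A\to\cO_X$ be a surjection of sheaves of commutative $\bF_p$-algebras whose kernel has square zero. Consider the differential graded algebra $C:=A\otimes_{\cO_{X^{(1)}}}F_{X/k*}\Omega^{\bullet}_{X/k}$. Let $J\subset C$ be the kernel of the augmentation $C\to\cO_X$ given by $a\otimes f\mapsto r(a)f$ in degree $0$ and by zero in positive degrees, and let $J^m$ denote the $m$-th power of this ideal. Then there are natural quasi-isomorphisms of complexes of $A$-modules
\begin{equation}\label{intro: zigzag}
C\xleftarrow{\ \alpha\ }\bigoplus_{i\geq 0}\tau^{\leq i}(J^{pi})\xrightarrow{\ \beta\ }\bigoplus_{i\geq 0}A\otimes_{\cO_{X^{(1)}}}\Omega^i_{X^{(1)}/k}[-i],
\end{equation}
where $\alpha$ is the sum of the inclusions. On cohomology sheaves, $\beta\alpha^{-1}$ induces the base change to $A$ of the Cartier isomorphism.
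\end{thm}

The reason is that over $A$ local coordinates on $X$ can be translated so that their $p$-th powers vanish. This puts a weight grading on $C$, locally on $X$, for which $\cH^i(C)$ has weight exactly $pi$. The grading depends on the coordinates. However, the part of weight $\geq pi$ agrees, up to an acyclic summand, with the globally defined ideal $J^{pi}$.

For $A=\cO_X$ the decomposability of $C$ is due to Bhatt \cite[Remark 2.7.5]{bhatt-gauges} and Vologodsky, and for $A=W_n(\cO_X)/p$ and $W(\cO_X)/p$ it is due to Petrov \cite[Theorem 1.2 and Section 4]{petrov}. Petrov's proof goes through the de Rham stack of Drinfeld and Bhatt-Lurie. It uses the comparison between the cohomology of this stack and the de Rham complex, its structure of a gerbe over $X^{(1)}$, a trivialization of the gerbe coming from the Frobenius lift on Witt vectors, the cohomology of the trivial gerbe, and flatness of $W_n(\cO_X)/p$. He points out that the Azumaya property of differential operators, on which Vologodsky's argument is based, can replace the stack. The later account of the $F$-split case in \cite[Corollary 2.3.6]{bhatt-takagi} and the logarithmic generalization by Ishizuka and Yoshikawa \cite{ishizuka-yoshikawa} also rest on the de Rham stack. None of these tools is used below.

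The closest earlier argument that we know is in \cite[Section 6]{petrov}. It treats the case $A=\cO_X$ by flat descent of derived de Rham cohomology from quasiregular semiperfect rings, where the splitting is given by divided powers of total order $pi$. The ideal $J^{pi}$ plays a similar role inside the de Rham complex itself, so that there is nothing to descend. For $A=\cO_X$, the $J$-adic filtration in degree $0$ is the canonical filtration on $F^*F_*\cO_X$ studied by Joshi-Ramanan-Xia-Yu \cite{jrxy} and Sun \cite{sun}. The weight count in Lemma \ref{aug: weights} is the classical computation behind the Cartier isomorphism. The passage from Theorem \ref{intro: decomposition} to Theorem \ref{intro: main} follows \cite{petrov} and \cite{deligne-illusie}, and we include it in full.

Section \ref{prelim} fixes notation and recalls the standard facts that we use. We prove Theorem \ref{intro: decomposition} in Section \ref{aug} and Theorem \ref{intro: main} in Section \ref{qfsplit}.

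\section{Preliminaries}\label{prelim}

From now on $X$ is a smooth variety over a perfect field $k$ of characteristic $p$. Treating connected components separately, we assume that $X$ has pure dimension $N$.

\subsection{De Rham complex.} The relative Frobenius $F_{X/k}:X\to X^{(1)}$ is a homeomorphism, so we regard all sheaves as living on the space $X$ and omit $F_{X/k*}$ from the notation. As $k$ is perfect and $X$ is reduced, $F_{X/k}$ identifies $\cO_{X^{(1)}}$ with the subsheaf of $p$-th powers in $\cO_X$, which we denote by $\cO'$. The de Rham complex $\Omega^{\bullet}_X:=\Omega^{\bullet}_{X/k}$ is a differential graded $\cO'$-algebra. We use two classical facts about it.

First, let $t_1,\ldots,t_N$ be \'etale coordinates on an open $U\subset X$. Then $\Omega^{\bullet}_U$ is a free $\cO'|_U$-module with basis
\begin{equation}\label{prelim: basis}
t_1^{e_1}\cdots t_N^{e_N}\,dt_{\nu_1}\wedge\ldots\wedge dt_{\nu_j},\qquad 0\leq e_1,\ldots,e_N<p,\quad \nu_1<\ldots<\nu_j.
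\end{equation}
This is clear for $\bA^N_k$, and follows for $U$ because the relative Frobenius of an \'etale morphism is an isomorphism.

Second, there is the $\cO'$-linear Cartier isomorphism $\cH^i(\Omega^{\bullet}_X)\simeq\Omega^i_{X^{(1)}}$ \cite[Theorem 7.2]{katz}. So both the terms and the cohomology sheaves of the bounded complex $\Omega^{\bullet}_X$ are locally free of finite rank over $\cO'$. By descending induction on the degree, the same is true of its cocycles and coboundaries, and the complex is locally the direct sum of its cohomology and a contractible complex. Hence for every $\cO'$-module $\cG$, flat or not, the natural maps are isomorphisms:
\begin{equation}\label{prelim: cartier}
\cH^i(\cG\otimes_{\cO'}\Omega^{\bullet}_X)\xleftarrow{\sim}\cG\otimes_{\cO'}\cH^i(\Omega^{\bullet}_X)\xrightarrow{\sim}\cG\otimes_{\cO'}\Omega^i_{X^{(1)}}.
\end{equation}

For a complex $K$, the truncation $\tau^{\leq i}K$ is the subcomplex that agrees with $K$ in degrees $<i$, consists of the cocycles in degree $i$, and is zero in degrees $>i$.

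\subsection{Square-zero extensions and Witt vectors.} Let $r:A\to\cO_X$ be a surjection of sheaves of commutative $\bF_p$-algebras whose kernel $I$ satisfies $I^2=0$. The Frobenius endomorphism of $A$ kills $I$, so $a^p$ depends only on $r(a)$. Since $f\mapsto f^p$ is an isomorphism $\cO_X\simeq\cO'$, we obtain a ring homomorphism
\begin{equation}\label{prelim: s}
s:\cO'\to A,\qquad s(r(a)^p)=a^p.
\end{equation}
We view $A$ as an $\cO'$-algebra through $s$. Then $r$ is a map of $\cO'$-algebras.

The main example is $A=W_n(\cO_X)/p$, with $r$ given by the $0$-th Witt component. The kernel of $r$ locally consists of the classes of Witt vectors of the form $V(x)$, and it has square zero because
\begin{equation}
V(x)V(y)=V(x\cdot FV(y))=pV(xy).
\end{equation}
Here $s(f^p)=[f]^p$, as the Teichm\"uller representative $[f]$ lifts $f$. The same applies to $A=W(\cO_X)/p$.

\subsection{Quasi-\texorpdfstring{$F$}{F}-splitting.} Under the isomorphism $\cO_X\simeq\cO'$, the definition from the introduction takes the following form.

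\begin{definition}\label{prelim: qfsplit}
The variety $X$ is {\it quasi-$F$-split} if there are $n\geq 1$ and an $\cO'$-linear map $\rho:W_n(\cO_X)/p\to\cO'$ with $\rho\circ s=\id$.
\end{definition}

\section{Augmentation ideal}\label{aug}

In this section we prove Theorem \ref{intro: decomposition}. We begin with the complex that will serve as a local model for $C$. Let
\begin{equation}
E:=\bF_p[u_1,\ldots,u_N]/(u_1^p,\ldots,u_N^p)\otimes_{\bF_p}\Lambda^{\bullet}(du_1,\ldots,du_N)
\end{equation}
be the de Rham complex of the truncated polynomial algebra. Give each $u_{\nu}$ and each $du_{\nu}$ {\it weight} $1$. The differential preserves weights, so $E$ is the direct sum of its subcomplexes $E_w$ of weight $w$, with $E_w=0$ for $w<0$. Put $E_{\geq m}:=\bigoplus_{w\geq m}E_w$. This is the $m$-th power of the ideal $E_{\geq 1}$, because the algebra $E$ is generated in weight $1$.

\begin{lm}\label{aug: weights}
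We have $H^j(E_w)=0$ unless $w=pj$.
\end{lm}

\begin{proof}
Suppose that $N=1$. Then $E_0=\bF_p$ sits in degree $0$, and $E_p=\bF_p\cdot u^{p-1}du$ sits in degree $1$. For $0<w<p$ the complex $E_w$ is $\bF_p\cdot u^w\to\bF_p\cdot u^{w-1}du$, which is acyclic since $d(u^w)=wu^{w-1}du$. No other weights occur. For general $N$, the complex $E$ is a tensor product of $N$ copies of this one, and the claim follows from the K\"unneth formula.
\end{proof}

Now let $r:A\to\cO_X$, $C=A\otimes_{\cO'}\Omega^{\bullet}_X$ and $J$ be as in Theorem \ref{intro: decomposition}, and let $I=\ker r$. The augmentation $C\to\cO_X$ is a map of differential graded algebras, with the target placed in degree $0$. Thus $J$ is stable under $d$, and by the Leibniz rule each power $J^m$ is a subcomplex of $A$-modules in $C$. By convention $J^0=C$.

\begin{pr}\label{aug: powers}
Let $i\geq 0$. The sheaf $\cH^j(J^{pi})$ vanishes for $j<i$, and maps isomorphically onto $\cH^j(C)$ for $j\geq i$.
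\end{pr}

\begin{proof}
The statement is local, so we may assume that $X$ has \'etale coordinates $t_1,\ldots,t_N$ and that they lift to sections $a_1,\ldots,a_N$ of $A$. Put
\begin{equation}
u_{\nu}:=1\otimes t_{\nu}-a_{\nu}\otimes 1\in A\otimes_{\cO'}\cO_X.
\end{equation}
Then $du_{\nu}=1\otimes dt_{\nu}$, and $u_{\nu}^p=(s(t_{\nu}^p)-a_{\nu}^p)\otimes 1=0$ by (\ref{prelim: s}). These sections therefore define a map of differential graded $A$-algebras
\begin{equation}
A\otimes_{\bF_p}E\to C.
\end{equation}
It is an isomorphism: the monomials (\ref{prelim: basis}) form an $A$-basis of $C$, and replacing each $t_{\nu}$ by $t_{\nu}-a_{\nu}$ changes them by a unitriangular matrix.

The augmentation restricts to $r$ on $A$ and kills all $u_{\nu}$ and $du_{\nu}$. So, with tensor products taken over $\bF_p$, this isomorphism identifies $J$ with the sum of the ideals $I\otimes E$ and $A\otimes E_{\geq 1}$. Since $I^2=0$, for all $m\geq 0$ we get
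\begin{equation}\label{aug: power formula}
J^m=I\otimes E_{\geq m-1}+A\otimes E_{\geq m}=(I\otimes E_{m-1})\oplus(A\otimes E_{\geq m}),
\end{equation}
a direct sum of complexes.

Take $m=pi$, and recall that tensoring over $\bF_p$ is exact. The first summand in (\ref{aug: power formula}) is acyclic by Lemma \ref{aug: weights}, because $p$ does not divide $pi-1$. Hence the map $\cH^j(J^{pi})\to\cH^j(C)$ is identified with the inclusion
\begin{equation}
A\otimes H^j(E_{\geq pi})\hookrightarrow A\otimes H^j(E).
\end{equation}
By the same lemma, all of $H^j(E)$ has weight $pj$. So the source is zero if $j<i$, and equals the target if $j\geq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro: decomposition}]
By Proposition \ref{aug: powers}, the subcomplex $M_i:=\tau^{\leq i}(J^{pi})$ of $C$ has cohomology only in degree $i$, and $\cH^i(M_i)\to\cH^i(C)$ is an isomorphism. Therefore the sum of the inclusions $\alpha:\bigoplus_i M_i\to C$ is a quasi-isomorphism.

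As $M_i$ is zero in degrees $>i$, it projects onto $\cH^i(M_i)[-i]$, and this projection is a quasi-isomorphism too. We define $\beta$ to be the direct sum of the maps
\begin{equation}
M_i\to\cH^i(M_i)[-i]\simeq\cH^i(C)[-i]\simeq A\otimes_{\cO'}\Omega^i_{X^{(1)}}[-i],
\end{equation}
where the last isomorphism is (\ref{prelim: cartier}) for $\cG=A$. By construction, $\beta\alpha^{-1}$ induces (\ref{prelim: cartier}) on cohomology sheaves. No choices enter the definitions of $J$, $\alpha$ and $\beta$, and they are functorial in the pair $(X,A)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Taking $A=W(\cO_X)/p$ and $A=\cO_X$ gives both assertions of \cite[Theorem 1.2]{petrov}. In the second case $C=F_{X/k}^*F_{X/k*}\Omega^{\bullet}_{X}$. If $\fa\subset\cO_X\otimes_{\cO'}\cO_X$ denotes the ideal of the diagonal, then $M_i$ is the complex
\[
\fa^{pi}\to\fa^{pi-1}C^1\to\ldots\to\fa^{pi-i+1}C^{i-1}\to\fa^{pi-i}C^i\cap\ker d,
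\]
where $C^j=\cO_X\otimes_{\cO'}\Omega^j_X$ is the term of $C$ in degree $j$.

\item Since $M_i\cdot M_j\subset M_{i+j}$, the middle term of (\ref{intro: zigzag}) is a commutative differential graded $A$-algebra, and $\alpha$ and $\beta$ are multiplicative. Thus $C$ is formal as a sheaf of such algebras.
\end{enumerate}
\end{rem}

\section{Quasi-\texorpdfstring{$F$}{F}-split varieties}\label{qfsplit}

It remains to remove the coefficients $A$, which is done by a quasi-$F$-splitting as in \cite[Section 4]{petrov}.

\begin{cor}\label{qfsplit: decomposable}
If $X$ is smooth and quasi-$F$-split, then $\Omega^{\bullet}_X\simeq\bigoplus_{i\geq 0}\Omega^i_{X^{(1)}}[-i]$ in the derived category of $\cO_{X^{(1)}}$-modules.
\end{cor}

\begin{proof}
Let $n$ and $\rho$ be as in Definition \ref{prelim: qfsplit}, and apply Theorem \ref{intro: decomposition} to $A=W_n(\cO_X)/p$. In the derived category of $\cO'$-modules, form the composition
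\begin{equation}
\Omega^{\bullet}_X\xrightarrow{s\otimes\id}C\xrightarrow{\beta\alpha^{-1}}\bigoplus_{i\geq 0}A\otimes_{\cO'}\Omega^i_{X^{(1)}}[-i]\xrightarrow{\rho\otimes\id}\bigoplus_{i\geq 0}\Omega^i_{X^{(1)}}[-i].
\end{equation}
Take a local section of $\cH^i(\Omega^{\bullet}_X)$, and let $\omega\in\Omega^i_{X^{(1)}}$ be its image under the Cartier isomorphism. The first two arrows send this section to $1\otimes\omega$, and the third sends $1\otimes\omega$ to $\rho(1)\omega=\omega$. So the composition induces the Cartier isomorphism on every cohomology sheaf, and is an isomorphism.
\end{proof}

The rest of Theorem \ref{intro: main} follows by the arguments of Deligne, Illusie and Raynaud \cite[2.4, 2.8, 2.9]{deligne-illusie}.

\begin{cor}\label{qfsplit: consequences}
Suppose that $X$ is smooth, proper and quasi-$F$-split, of dimension $N$.
\begin{enumerate}
\item The spectral sequence $E_1^{i,j}=H^j(X,\Omega^i_X)\Rightarrow H^{i+j}_{\dR}(X/k)$ degenerates at $E_1$.
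\item If $L$ is an ample line bundle on $X$, then $H^i(X,\Omega^j_X\otimes L)=0$ for $i+j>N$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $L$ be any line bundle on $X$, and let $L^{(1)}$ be its pullback to $X^{(1)}$. Put
\[
h^m(L):=\sum_{i+j=m}\dim_kH^i(X,\Omega^j_X\otimes L).
\]
These dimensions are finite, and do not change when $(X,L)$ is replaced by its base change $(X^{(1)},L^{(1)})$. Since $F_{X/k}^*L^{(1)}\simeq L^p$, the terms of the complex $L^{(1)}\otimes_{\cO'}\Omega^{\bullet}_X$ are the sheaves $\Omega^j_X\otimes_{\cO_X}L^p$. We obtain
\begin{equation}\label{qfsplit: inequality}
h^m(L)=\dim_kH^m(X^{(1)},L^{(1)}\otimes_{\cO'}\Omega^{\bullet}_X)\leq h^m(L^p).
\end{equation}
The equality comes from Corollary \ref{qfsplit: decomposable}, and the inequality from the spectral sequence that computes the hypercohomology of a complex from the cohomology of its terms.

For $L=\cO_X$, the equality says that the $E_1$ page of the Hodge-to-de Rham spectral sequence has the same dimension as its abutment. This proves (1).

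Now let $L$ be ample and $m>N$. As $\Omega^j_X=0$ for $j>N$, only groups with $i>0$ contribute to $h^m$, so $h^m(L^{p^e})=0$ for $e\gg 0$ by Serre vanishing. Iterating (\ref{qfsplit: inequality}) gives $h^m(L)\leq h^m(L^{p^e})=0$, which proves (2).
\end{proof}

\end{document}
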